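\documentclass[11pt]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RE}{\overrightarrow{r}}
\newcommand{\dirpath}[1]{\overrightarrow{P_{#1}}}

\begin{document}

\title{A short proof of the lower bound on the\\
oriented size Ramsey number of directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
Let $\RE(\dirpath{n})$ be the least number of edges in an oriented graph
all of whose $2$-edge-colourings contain a monochromatic directed path on
$n$ vertices.

Letzter and Sudakov proved the tight lower bound
$\RE(\dirpath{n}) = \Omega(n^2 \log n)$. We give a short, self-contained
proof of their theorem, with a better constant. It analyses a greedy
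partition of the vertices by summing a single inequality over the parts.

The same argument also gives their lower bound for more colours.
\end{abstract}

\section{Introduction}

The \emph{size Ramsey number} of a graph $H$, first studied by Erd\H{o}s,
Faudree, Rousseau and Schelp \cite{efrs}, measures how few edges a graph
can have if each of its $2$-edge-colourings contains a monochromatic copy
of $H$. By a theorem of Beck \cite{beck}, $O(n)$ edges suffice when $H$ is
the path on $n$ vertices.

This note concerns the same question for \emph{oriented graphs}, that is,
orientations of simple graphs. We write $\RE(\dirpath{n})$ for the least
number of edges in an oriented graph which, however its edges are
$2$-coloured, contains a monochromatic copy of the $n$-vertex directed path
$\dirpath{n}$. Ben-Eliezer, Krivelevich and Sudakov \cite{bks} placed this
number between $\Omega(n^2 \log n / (\log\log n)^3)$ and
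$O(n^2 (\log n)^2)$. The gap was closed from above by Buci\'c, Letzter and
Sudakov \cite{bls} and from below by Letzter and Sudakov \cite{ls}, so that
$$\RE(\dirpath{n}) = \Theta(n^2 \log n).$$

Our purpose is to give a simpler proof of the lower bound. The following is
the main theorem of \cite{ls}, with the constant $169$ reduced to $30$.

\begin{thm} \label{thm:main}
Let $n$ be a positive integer. Every oriented graph with at most
$n^2 \log n$ edges has a $2$-edge-colouring in which no monochromatic
directed path has more than $30n$ vertices.
\end{thm}

The statement in \cite{ls} says `directed graph', but it is proved and used
there for oriented graphs, and this restriction is necessary. Indeed,
Raynaud \cite{raynaud} showed that every $2$-edge-colouring of the complete
symmetric digraph on $N$ vertices has a monochromatic directed path on at
least $N/2$ vertices, and one could take
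$N = \lfloor n \sqrt{\log n} \rfloor$.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusion} extends it to any fixed number of colours. We
write $\log$ for the base $2$ logarithm and $\ln$ for the natural one.

\section{The proof} \label{sec:proof}

As in \cite{bks,ls}, we greedily split the vertices into sets that are easy
to colour, and we exploit the maximality of these sets by an exchange that
goes back to Erd\H{o}s and Szemer\'edi \cite{es}. What is new is the way
the sets are counted. The earlier proofs bound the size of each set in
terms of the edge density, apply this bound over a sequence of dyadic
scales, and then deal separately with the vertices that are left. We
replace all three steps by one inequality, Lemma~\ref{lem:key}. It needs no
assumption on the density and no removal of vertices of large degree, and
it applies until the last vertex is used.

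Fix an oriented graph $G$ with $m \le n^2 \log n$ edges. We may assume that
$m \ge 1$, so $n \ge 2$, and that $G$ has no isolated vertices. Degrees and
adjacency refer to the underlying graph of $G$, and $d(U)$ denotes the sum
of the degrees of the vertices in $U$. Put
$$x = \sqrt{2m} \qquad \text{and} \qquad
  q = \big\lceil 2\sqrt{\log n}\, \big\rceil \le 3\sqrt{\log n}.$$

Call a set of vertices \emph{good} if the edges inside it can be coloured
red and blue so that every monochromatic directed path has at most $q$
vertices. Subsets of good sets are good, and so is the union of two
disjoint good sets with no edges between them. The next lemma says that a
largest good set either has many vertices or meets many edges.

\begin{lem} \label{lem:key}
Let $V$ be a set of $N \ge 1$ vertices of $G$, and let $U$ be a largest
good subset of $V$. Then
$$\ln N \le 2|U|\,e^{-N/x} + \frac{2d(U)}{x}.$$
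\end{lem}

To prove it we need a supply of small good sets. This comes from two
standard arguments (see \cite{stearns} and \cite{bks}), which we include.

\begin{lem} \label{lem:small}
For every integer $s \ge 0$, any $2^s$ vertices of $G$ contain a good set
of size $s+1$.
\end{lem}

\begin{proof}
We first find distinct vertices $v_0, \ldots, v_s$ among them such that
every edge $v_i v_j$ has $i < j$. This is trivial for $s = 0$. For
$s \ge 1$, the $2^s$ vertices span an oriented graph, so one of them,
$v_0$, has fewer than $2^{s-1}$ in-neighbours in it. Discard $v_0$ and
these in-neighbours, and apply induction to $2^{s-1}$ of the remaining
vertices.

Since $2^{s+1} \le 2|V(G)| \le 4n^2 \log n \le n^4$, we have
$s + 1 \le q^2$. Cut the sequence into at most $q$ intervals of at most $q$
vertices each, and colour an edge red if it lies within an interval and
blue otherwise. A red path stays in one interval, while a blue directed
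path has at most one vertex in each.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $v \in V$, let $S_v$ consist of the vertices of $U$ that are equal or
adjacent to $v$. Each set $S \subseteq U$ occurs as $S_v$ for fewer than
$2^{|S|}$ vertices $v$. Otherwise, by Lemma~\ref{lem:small}, these vertices
contain a good set $W$ of size $|S| + 1$. No vertex of $W$ is equal or
adjacent to a vertex of $U \setminus S$, so $(U \setminus S) \cup W$ is a
good subset of $V$ of size $|U| + 1$, which is impossible.

Next, $\sum_{v \in V} |S_v| \le d(U) + |U| \le 2d(U)$, as $G$ has no
isolated vertices. For any $0 < p < 1$, the AM--GM inequality and the
previous paragraph therefore give
$$N p^{2d(U)/N}
  \le \sum_{v \in V} p^{|S_v|}
  \le \sum_{S \subseteq U} (2p)^{|S|}
  = (1 + 2p)^{|U|}
  \le e^{2p|U|}.$$
Set $p = e^{-N/x}$ and take logarithms.
\end{proof}

The theorem follows by summing this inequality.

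\begin{proof}[Proof of Theorem~\ref{thm:main}]
Partition $V(G)$ into non-empty sets $U_1, \ldots, U_t$ by repeatedly
removing a largest good subset of the remaining vertices. Colour the edges
inside each $U_i$ as in the definition of a good set, and colour an edge
directed from $U_i$ to $U_j$ red when $i < j$ and blue when $i > j$. A
monochromatic directed path never returns to a part that it has left, so it
has at most $tq$ vertices.

To bound $t$, let $N_i = |U_i| + \ldots + |U_t|$ be the number of vertices
from which $U_i$ was chosen, and let $N_{t+1} = 0$. Then
$N_i \ge t - i + 1$ and
$|U_i|\,e^{-N_i/x} \le \int_{N_{i+1}}^{N_i} e^{-y/x}\,dy$. Also,
$\sum_i d(U_i) = 2m = x^2$. Hence Lemma~\ref{lem:key} gives
\begin{equation} \label{eqn:sum}
  \ln (t!) \le \sum_{i=1}^{t} \ln N_i
  \le 2\int_0^{\infty} e^{-y/x}\,dy + \frac{2x^2}{x} = 4x.
\end{equation}
As $n^t / t! \le e^n$, it follows that
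$t \ln n \le n + 4x \le (1 + 4\sqrt{2})\, n \sqrt{\log n}$. Since
$1 + 4\sqrt{2} < 10 \ln 2$, we get $t \le 10n / \sqrt{\log n}$, and so
$tq \le 30n$.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

Let $\RE(\dirpath{n}, k+1)$ be the analogue of $\RE(\dirpath{n})$ for $k+1$
colours, where $k \ge 1$ is fixed. Letzter and Sudakov \cite{ls} sketched a
proof that
$$\RE(\dirpath{n}, k+1) = \Omega\big(n^{2k} (\log n)^{2/(k+1)}\big).$$
Our argument gives this too, when combined with the colourings of
\cite[Section 3.2]{bks}. Let $G$ be an oriented graph with at most
$n^{2k} (\log n)^{2/(k+1)}$ edges and no isolated vertices. Define good
sets using $k+1$ colours, with $q = O((\log n)^{1/(k+1)})$ the least
positive integer such that $q^{k+1} \ge 1 + \log |V(G)|$.
Lemma~\ref{lem:small} remains true: write $0, \ldots, s$ in base $q$ with
$k+1$ digits, and colour an edge $v_i v_j$ by a position in which $j$ has a
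larger digit than $i$. Lemma~\ref{lem:key} and \eqref{eqn:sum} are
unchanged, so $t \ln n \le n + 4x$ and thus
$L := \lceil t^{1/k} \rceil = O(n (\log n)^{-1/(k+1)})$. Label the $t$
parts with distinct vectors $(a_1, \ldots, a_k, -a_1 - \ldots - a_k)$,
where $a_1, \ldots, a_k \in \{1, \ldots, L\}$. Every label has sum zero, so
each edge between different parts can be coloured by a coordinate that
strictly increases along it. Each coordinate takes at most $kL$ values, so
monochromatic directed paths have at most $kLq = O(n)$ vertices, which
gives the bound.

The proof of \eqref{eqn:sum} uses only Lemma~\ref{lem:small} and the two
closure properties of good sets, all of which hold for acyclic sets as
well. Thus every oriented graph with $m$ edges can be partitioned into $t$
acyclic sets, where $t! \le e^{4\sqrt{2m}}$. This recovers the bound
$O(\sqrt{m} / \log m)$ on the dichromatic number due to Erd\H{o}s, Gimbel
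and Kratsch \cite{egk}.

\end{document}
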